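# A short proof of the Hodge index theorem for tropical surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cartwright proved that on a tropical surface with connected vertex links, the intersection pairing on the rational Néron–Severi group is non-degenerate and has at most one positive eigenvalue. We prove this from the definitions by subtracting two principal divisors with real slopes. The first moves a given divisor onto the edges. The second, found by solving a Dirichlet problem on a graph, makes its self-intersection non-positive at every vertex but one.

## 1. The theorem, earlier work, and what is new

Let $\Delta$ be a finite connected $\Delta$-complex of dimension at most 2. Sides and corners of triangles are always counted before gluing. Every edge, even a loop, has two orientations $a$ and $\bar a$. Write $\deg a$ for the number of triangle sides glued to it.

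A *weak tropical surface* is such a complex together with integers $\alpha(a)$ satisfying
$$\alpha(a)+\alpha(\bar a)=\deg a. \tag{1}$$
Our $\alpha(a)$ is the structure constant of [C1] at the head of $a$.

Let $V$ be the real vector space with one coordinate for each oriented edge. Each corner of a triangle determines two oriented edges $a,b$ leaving it. Define a symmetric matrix $M$ by
$$\langle x,y\rangle=x^TMy=\sum_{\text{corners }\{a,b\}}(x_ay_b+x_by_a)-\sum_a\alpha(a)x_ay_a. \tag{2}$$
It is block diagonal. The block $M_v$ indexed by the oriented edges leaving a vertex $v$ is the *local intersection matrix*. Off the diagonal, it is the adjacency matrix of the link of $v$. One calls $\Delta$ a *tropical surface* if each $M_v$ has exactly one positive eigenvalue.

The Néron–Severi group $\operatorname{NS}(\Delta)$ and its pairing are recalled in §2.

**Theorem.** *Let $\Delta$ be a weak tropical surface with at least one triangle. Suppose that every vertex link is connected and every $M_v$ has at most one positive eigenvalue. Then $\operatorname{NS}(\Delta)\otimes\mathbb Q$ is finite-dimensional, and its intersection pairing is non-degenerate with at most one positive eigenvalue.*

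This contains Cartwright's theorem [C1, Theorem 1.1], which is the case of tropical surfaces. Indeed, when links are connected, an edge lying on no triangle must be all of $\Delta$. Neither a point nor a segment is a tropical surface: the blocks of a segment are $(\alpha(a))$ and $(-\alpha(a))$. The same observation shows that, under our hypotheses, every edge lies on a triangle.

**Earlier work.** The only previous proof I know is Cartwright's, built on the foundations in [C2]. It has three stages.

1. A maximum principle for piecewise linear functions is proved using toric resolution, factorization into blow-ups, a local index computation at every point, and Perron–Frobenius [C1, §2].
2. Divisors are moved onto the edges using two sheaf cohomology vanishing theorems and a comparison of two exponential sequences [C1, §3].
3. Linear algebra in $V$ gives non-degeneracy. Constructing hyperbolic planes and counting positive eigenvalues gives the index bound [C1, §4].

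Brändén–Leake [BL] and Ross [R] give related local-to-global criteria for fans. These start from a strictly convex class, whereas a tropical surface may have no class of positive square [C1, Example 4.6].

**What is new.** A gluing argument on triangles (Lemma 2(b)) replaces stage 2. A Dirichlet problem (§4) replaces both stage 1 and the eigenvalue count, and it bounds the global form by the local form at any one vertex. No toric geometry or cohomology computation is needed, and no result of [C1] or [C2] is assumed.

The proof occupies §§2–5. The optional §6 weakens the connectivity hypothesis and recovers Cartwright's theorem on Jacobians. The hypothesis "at most one positive eigenvalue" is the one satisfied by semistable degenerations, and is also considered in [C3].

**Borrowed ideas.** The space $V$ and the double-orthogonal argument in §5 are Cartwright's. Identity (5) is a quadratic version of the computation in [C1, Lemma 4.3]. Lemma 1 reproves [C1, Propositions 2.9 and 3.3] without unimodular subdivisions. The argument of §4 is a discrete form of a standard device in complex geometry: solve a Laplace equation to make a $(1,1)$-form pointwise primitive (see, for example, [B]).

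## 2. Definitions

We use Cartwright's definitions, except that we also allow real slopes. The word *integral* marks the original objects, which have integer slopes.

**Divisors.** Identify each triangle with a unimodular lattice triangle. A *PL function* on an open subset of $\Delta$ is a continuous function that locally has finitely many affine pieces on each triangle, separated by segments of rational direction.

The divisor $\operatorname{div}\phi$ is a formal sum of segments. Let $s$ be a short segment such that $\phi$ is affine on each sheet adjacent to $s$. In terms of one-sided derivatives at a point of $s$, its multiplicity is
$$
m_s(\phi)=\begin{cases}\partial_n\phi+\partial_{-n}\phi&\text{if $s$ is interior to a triangle,}\\[2pt] \sum_b\partial_b\phi-\alpha(a)\,\partial_a\phi&\text{if $s$ lies on the oriented edge $a$.}\end{cases} \tag{3}
$$
In the first line, $n$ completes a primitive vector along $s$ to a lattice basis. The sum in the second line has one term for each triangle side glued to $a$, and $b$ is the vector in that triangle from the tail of $a$ to the opposite vertex. By (1), the orientation of $a$ does not matter.

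A *Cartier divisor* is a finite formal sum of segments, up to subdivision, that is locally of the form $\operatorname{div}\phi$. It is *integral* if these *local equations* $\phi$ can be chosen integral.

**Algebraic equivalence.** A *form* $\omega$ is the common differential of a system of local PL functions that differ by locally constant functions on overlaps. It has a divisor $\operatorname{div}\omega$, computed by (3).

Concretely, a form is given by cutting the triangles into finitely many polygons with sides of rational direction, and assigning a covector to each polygon. The covectors of polygons sharing a segment must agree along it. The local function near $p$ is then $q\mapsto\omega(q-p)$.

A divisor is *algebraically trivial* if it is the divisor of an integral form. This is the definition of [C1, §3] written out. There, the Chern class of a divisor with integral local equations $\phi_i$ is the class of the cocycle $(\phi_i-\phi_j)$, with values in integral functions of zero divisor modulo constants. It vanishes exactly when the $\phi_i$ can be rechosen to differ by locally constant functions.

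The group $\operatorname{NS}(\Delta)$ consists of the integral Cartier divisors modulo the algebraically trivial ones.

**Intersection numbers.** For Cartier divisors $D,D'$, choose a local equation $\phi_p$ of $D$ at each point $p$ and put
$$D\cdot D'=\sum_p\sum_u m_u(D')\,\partial_u\phi_p(p). \tag{4}$$
Here $u$ runs over the primitive vectors of the segments of $D'$ leaving $p$, and $m_u(D')$ is the multiplicity of the segment. Cut $D'$ into finitely many segments, on each of which its multiplicity is constant and some local equation of $D$ is affine. The two terms at an interior point of such a segment cancel, so only endpoints contribute.

**Lemma 1.** *The pairing (4) is symmetric and independent of the local equations. Moreover, $\operatorname{div}\omega\cdot D'=0$ for every form $\omega$.*

*Proof.* Let $\phi,\phi'$ be local equations of $D,D'$ at $p$. Cut the triangles near $p$ by rational rays into sectors of angle less than $\pi$ on which both functions are affine.

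Apply (3) to a ray with primitive vector $u$. Each transverse vector $\pm n$ or $b$ points into an adjacent sector $\{u,u'\}$ and completes $u$ to a lattice basis. It therefore equals $u'/|\det(u,u')|$ plus a multiple of $u$. So the contribution of $p$ to (4) is
$$\sum_{\text{sectors }\{u,u'\}}\frac{\partial_u\phi\,\partial_{u'}\phi'+\partial_{u'}\phi\,\partial_u\phi'}{|\det(u,u')|}+\sum_u c_u\,\partial_u\phi\,\partial_u\phi',$$
with constants $c_u$ independent of the functions. This expression is symmetric. It depends on $\phi'$ only through $D'$, hence on $\phi$ only through $D$.

If $D=\operatorname{div}\omega$, use the local primitives of $\omega$ as equations. Then the two ends of each segment of $D'$ contribute opposite amounts. ∎

## 3. Moving divisors onto the edges

Let $C\subset V$ be the space of simplicial 1-cochains, and let $W$ be its orthogonal for the form (2):
$$C=\{\gamma:\gamma_{\bar a}=-\gamma_a\text{ for all }a\},\qquad W=C^\perp=\{x:(Mx)_a=(Mx)_{\bar a}\text{ for all }a\}.$$
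For $x\in W$, let $D_x$ be the sum of the edges with multiplicities $(Mx)_a$.

For $\gamma\in C$ we have
$$\langle\gamma,\gamma\rangle=-\sum_{\text{triangles}}(\gamma_a+\gamma_b+\gamma_c)^2, \tag{5}$$
where $a,b,c$ are the cyclically oriented sides. Indeed, the three corners of a triangle contribute $-2(\gamma_a\gamma_b+\gamma_b\gamma_c+\gamma_c\gamma_a)$ to (2). By (1), the terms involving $\alpha$ contribute $-(\gamma_a^2+\gamma_b^2+\gamma_c^2)$ per triangle.

**Lemma 2.**

*(a) For $x\in W$, the divisor $D_x$ is Cartier, and it is integral if $x$ is. For $x,y\in W$, we have $D_x\cdot D_y=\langle x,y\rangle$.*

*(b) Every Cartier divisor $D$ equals $D_x+\operatorname{div}\psi$ for some $x\in W$ and some PL function $\psi$ on $\Delta$.*

*Proof.* (a) Near a vertex, take the function that is linear on each corner and has slope $x_a$ along each outgoing edge $a$. By (2) and (3), its multiplicity on $a$ is $(Mx)_a$. Near an interior point of $a$, take $(Mx)_a$ times the lattice distance to $a$ on one adjacent sheet, and $0$ on the others. Elsewhere take $0$.

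These are local equations for $D_x$. With them, only vertices contribute to (4), and the total is $\sum_a x_a(My)_a$.

(b) Pull the local equations $\phi_i$ of $D$ back to a closed triangle $T$, before gluing. By the first line of (3), their differences are locally affine. Since $T$ is simply connected, we can continue one of them over all of $T$, adding an affine function at each change of chart. This gives a PL function $\psi_T$ on $T$ such that every $\phi_i-\psi_T$ is locally affine. Subtract an affine function so that $\psi_T$ vanishes at the three corners.

Suppose a side of $T$ and a side of $T'$ are glued to the same edge, where possibly $T=T'$. Along that edge, $\psi_T$ and $\psi_{T'}$ both differ from the $\phi_i$ by locally affine functions. Their difference is therefore affine. It vanishes at both ends, so it is zero. Thus the $\psi_T$ glue to a PL function $\psi$ on $\Delta$.

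The local equations $\phi_i-\psi$ of $D-\operatorname{div}\psi$ are locally affine on every triangle. So this divisor is supported on the edges, with locally constant, hence constant, multiplicity along each. Choose one of these equations at each vertex, and record its outgoing slopes in $x\in V$. The multiplicity on an edge $a$ equals both $(Mx)_a$ and $(Mx)_{\bar a}$. Hence $x\in W$ and $D-\operatorname{div}\psi=D_x$. ∎

By Lemmas 1 and 2, if $D$ and $D'$ give the vectors $x$ and $x'$, then
$$D\cdot D'=\langle x,x'\rangle. \tag{6}$$

## 4. At most one positive eigenvalue

The largest eigenvalue of $M_v$ has an eigenvector $w=w_v$ with positive entries. This is the symmetric Perron–Frobenius theorem, whose proof we recall. Choose a unit vector $w$ maximizing $w^TM_vw$. The off-diagonal entries of $M_v$ are non-negative, so we may replace the entries of $w$ by their absolute values. If some entry were zero, the eigenvalue equation would force its neighbours in the link to be zero, and connectivity would give $w=0$.

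All other eigenvalues of $M_v$ are non-positive. Therefore
$$w_v^Tz=0\quad\Longrightarrow\quad z^TM_vz\le0. \tag{7}$$

Write $x|_v$ for the block of $x\in V$ at $v$. For a real function $h$ on the vertices, define $dh\in C$ by $(dh)_a=h(\text{head of }a)-h(\text{tail of }a)$. Fix a vertex $o$.

**Lemma 3.** *For each $x\in V$ there is a unique $h$ with $h(o)=0$ such that $\hat x=x-dh$ satisfies $w_v^T\hat x|_v=0$ for all $v\ne o$.*

*Proof.* This is a square linear system, so it suffices to show that $x=0$ forces $h=0$. When $x=0$, the equation at $v\ne o$ says that $h(v)$ is an average, with positive weights, of the values of $h$ at the neighbours of $v$. A positive maximum or negative minimum of $h$ would then propagate along a path to $o$, where $h=0$. ∎

Now let $x\in W$. We have $\langle x,dh\rangle=0$ because $dh\in C$, and $\langle dh,dh\rangle=0$ by (5). Applying (7) at each $v\neq o$ gives
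$$\langle x,x\rangle=\langle\hat x,\hat x\rangle=\sum_v(\hat x|_v)^TM_v\,\hat x|_v\ \le\ (\hat x|_o)^TM_o\,\hat x|_o. \tag{8}$$
By (7) at $o$, we get $\langle x,x\rangle\le0$ on the kernel of the linear functional
$$\ell:W\to\mathbb R,\qquad \ell(x)=w_o^T\hat x|_o.$$
So $W$ contains no positive definite plane. By (6), no two divisors have a positive definite Gram matrix. This is the index bound.

## 5. Non-degeneracy

Let $D=D_x+\operatorname{div}\psi$ be an integral Cartier divisor that pairs to zero with every integral Cartier divisor. The space $W$ is defined by integer equations, so it is spanned by integer vectors $y$. For each of these, $D_y$ is integral, so $\langle x,y\rangle=D\cdot D_y=0$. Hence
$$x\in W^\perp=C^{\perp\perp}=C+\ker M.$$
Changing $x$ by an element of $\ker M$ does not change $D_x$. We may therefore assume that $x=\gamma\in C\cap C^\perp$.

By (5), $\gamma$ sums to zero around every triangle. It thus defines a form, constant on each triangle, with slope $\gamma_a$ along $a$. By (3), the divisor of this form is $D_\gamma$. So $D$ is the divisor of the real form $\omega=\gamma+d\psi$.

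Keep the polygons on which $\omega$ is constant, and regard their covectors as unknowns. Require that they agree along shared segments and that (3) give the multiplicities of $D$. This is a finite system of linear equations with integer coefficients and integer right-hand sides. It has a real solution, so it has a rational one. Clearing denominators shows that a positive multiple of $D$ is algebraically trivial. Thus the pairing on $\operatorname{NS}(\Delta)\otimes\mathbb Q$ is non-degenerate.

Finally, (6) shows that every matrix of intersection numbers has rank at most $\dim W$. Non-degeneracy then gives $\dim\operatorname{NS}(\Delta)\otimes\mathbb Q\le\dim W$. This completes the proof of the Theorem. ∎

## 6. Two complements

**Corollary 4.** *In the Theorem, connectivity of the links can be replaced by the following weaker condition: $\Delta$ is a union of triangles, any two of which are joined by a chain in which consecutive triangles share an edge. If moreover some link is disconnected, or some $M_v$ has no positive eigenvalue, then the pairing is negative definite.*

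*Proof.* Sections 2, 3 and 5 use only that $\Delta$ is a union of triangles. For §4, split each vertex into one copy for each component of its link. The new complex is connected and has connected links. It has the same $V$, $M$, $C$ and $W$. Its blocks are direct summands of the old ones, so each has at most one positive eigenvalue, and §4 applies.

In either of the two special cases, some new block has no positive eigenvalue. Take its vertex as $o$ in (8), and use non-degeneracy. ∎

**Corollary 5** ([C1, Theorem 1.2])**.** *Let $\Delta$ be a tropical surface with connected links and a divisor of positive square. Then the group of algebraically trivial divisors, modulo divisors of global integral PL functions, is a compact torus of dimension $\dim H^1(\Delta,\mathbb R)$.*

*Proof.* Integration along edges maps integral forms to $H^1(\Delta,\mathbb R)$. Its kernel consists of the differentials of global integral PL functions.

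This map is onto. Given a cocycle $\gamma$, fix an integer $N\ge2\max_a|\gamma_a|$. On a triangle with barycentric coordinates $t_0,t_1,t_2$, choose numbers $g_0,g_1,g_2$ whose differences are given by $\gamma$, and take the differential of $\max_i(g_i+Nt_i)$. On the side $t_i=0$, the $i$-th term is redundant. So these differentials glue to an integral form, and its edge integrals are $\gamma$.

By (3) and (5), the integral forms with zero divisor are the integer points of the rational subspace $K=C\cap\ker M$. The group in question is $H^1(\Delta,\mathbb R)$ modulo their image. It therefore suffices to show that $K\to H^1(\Delta,\mathbb R)$ is bijective.

If $M\,dh=0$, then $w_v^T\,dh|_v=0$ for all $v$, since the eigenvalue of $w_v$ is positive. Lemma 3 gives $dh=0$, which proves injectivity.

For surjectivity, let $\gamma$ be a cocycle. It defines a form whose multiplicity on $a$ is both $(M\gamma)_a$ and $(M\gamma)_{\bar a}$, so $\gamma\in C\cap W$. Choose $z\in W$ with $\langle z,z\rangle>0$. Then $\ell(z)\ne0$, so $\ell(\gamma+tz)=0$ for some $t$. By §4,
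$$t^2\langle z,z\rangle=\langle\gamma+tz,\gamma+tz\rangle\le0.$$
Hence $t=0$ and $\ell(\gamma)=0$. Thus $\hat\gamma$ is a sum of eigenvectors of $M$ with non-positive eigenvalues. Since $\langle\hat\gamma,\hat\gamma\rangle=0$, we get $M\hat\gamma=0$. So $\hat\gamma\in K$ represents the class of $\gamma$. ∎
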